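\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,url,a4wide}

\newcommand{\FBL}{\mathrm{FBL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\dens}{dens}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Complementably Universal Banach Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that no separable Banach space contains a complemented copy of every separable Banach lattice. For each $2\leq r<\infty$ we construct continuum many separable Banach lattices, all of them $r$-convex and $q$-concave for every $q>r$, such that only countably many can be complemented in a given separable space. It follows that the separable $p$-convex and $q$-concave Banach lattices admit a separable complementably universal space exactly when $p=q$, and that there is no universal separable Banach lattice algebra. We also observe that a certain free Banach lattice is complementably universal for the separable Banach lattices with the bounded approximation property, and we show that projections cannot be replaced by lattice projections in this statement, even for $C(K)$-spaces.
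\end{abstract}

\subjclass[2020]{46B42, 46B28, 46B03, 46M15}

\keywords{Banach lattice; Complementably universal space; Approximation property; Free Banach lattice; Free product}

\maketitle

\section{Introduction}

This paper is concerned with the existence of a separable space in which all separable Banach lattices sit as complemented subspaces. A Banach space $Z$ is called \emph{complementably universal} for a class of Banach spaces if every member of the class is isomorphic to a complemented subspace of $Z$. The notion goes back to Pe\l czy\'nski \cite{Pel69}, who found separable complementably universal spaces for the spaces with a basis and for the spaces with an unconditional basis. The first of these is in fact complementably universal for all separable spaces with the bounded approximation property \cite{JRZ,Pel71}; see also \cite{Kadec}. In the opposite direction, Johnson and Szankowski \cite{JS1} proved that no separable space is complementably universal for all separable Banach spaces. They later showed that there is not even a separable space through which every compact operator factors \cite{JS2}.

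Separable Banach lattices lie between the two extremes. They include the spaces with an unconditional basis, and they have universal objects of several other kinds. Leung, Li, Oikhberg and Tursi \cite{LLOT} showed that every separable Banach lattice is a sublattice of $C(\{0,1\}^{\mathbb N},L_1)$ and a quotient of another fixed separable Banach lattice, and Tursi \cite{Tursi} constructed a universal one which is also homogeneous. On the other hand, Szankowski \cite{Sz} found a Banach lattice without the approximation property, so Pe\l czy\'nski's spaces do not settle the matter. Neither do the results of \cite{JS1,JS2}, since the spaces used there come with no lattice structure. Replacing a space $E$ by the free Banach lattice $\FBL[E]$ is of no immediate help, because $E$ need not be complemented in $\FBL[E]$ (see \cite{dHT} for a survey of complemented subspaces of Banach lattices). This leaves the following question: is there a separable Banach lattice, or at least a separable Banach space, which is complementably universal for the separable Banach lattices? As far as we know, it had not been decided.

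Our main result, Theorem~\ref{thm:main}, answers it in the negative, already for lattices which are very close to $L_r$. Given $2\leq r<\infty$, we construct continuum many separable uniformly convex Banach lattices, each of them $r$-convex and $q$-concave for every $q>r$, such that an infinite dimensional Banach space $Z$ contains complemented copies of at most $\dens(Z)$ of them. The same holds for their duals. For $r=2$ these lattices have type $2$ and cotype $q$ for every $q>2$. As a consequence, for $1\leq p\leq q\leq\infty$, the separable $p$-convex and $q$-concave Banach lattices have a separable complementably universal space if and only if $p=q$. When $p<q$, the least possible density of such a space is the continuum. We also deduce that no separable metric space has all separable Banach lattices as Lipschitz retracts, and that the theorem of \cite{LLOT} has no counterpart for Banach lattice algebras.

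The proof builds on two known ideas. The first is Szankowski's lattice version \cite{Sz} (see also \cite[Section~1.g]{LT2}) of Enflo's method of telescoping traces \cite{Enflo}. It produces a function lattice on which the normalized traces along the dyadic filtration converge to a nuclear functional. The second is the counting argument of \cite{JS1}. To combine them, we need uncountably many lattices such that the trace of each one vanishes on every operator that factors through any of the others. We achieve this by running Szankowski's construction with partitions of subexponential size and with exponents tending to $r$. This leaves room for a second family of mixed norms, placed at a sparse set of levels. These additional norms do not affect the convergence of the traces, but at the selected levels they create a defect of cotype which the other lattices cannot match.

We then consider what remains true in the positive direction. Combining known facts on free Banach lattices and on the free products studied in \cite{MFT}, we observe that the free Banach lattice generated by Pe\l czy\'nski's space is complementably universal for the separable Banach lattices with the bounded approximation property. Finally, we show that if the embeddings and projections are required to be lattice homomorphisms, then there is a topological obstruction which is unrelated to approximation properties.

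Here is an outline of the paper. Section~\ref{sec:preliminaries} collects the background on convexity, free Banach lattices and free products. The lattices are constructed in Section~\ref{sec:construction}, and their traces are studied in Section~\ref{sec:traces}. Section~\ref{sec:main} contains the main theorem and its consequences. Section~\ref{sec:bap} deals with the bounded approximation property, and Section~\ref{sec:projections} with lattice projections and free factors.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Convexity and concavity}
Let $1\leq p,q\leq\infty$. A Banach lattice $X$ is \emph{$p$-convex}, respectively \emph{$q$-concave}, with constant $C$ if
\[
\Big\|\Big(\sum_i|x_i|^p\Big)^{1/p}\Big\|\leq C\Big(\sum_i\|x_i\|^p\Big)^{1/p},
\quad\text{respectively}\quad
\Big(\sum_i\|x_i\|^q\Big)^{1/q}\leq C\Big\|\Big(\sum_i|x_i|^q\Big)^{1/q}\Big\|,
\]
for all finite families $(x_i)$ in $X$, with suprema in place of sums for the exponent $\infty$. Every Banach lattice is $1$-convex and $\infty$-concave.

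The following facts can be found in \cite[Sections~1.d and~1.f]{LT2}. Convexity passes to smaller exponents and concavity to larger ones, with the same constant. A Banach lattice is $p$-convex ($p$-concave) if and only if its dual is $p'$-concave ($p'$-convex), where $1/p+1/p'=1$. If $p\leq s\leq q$, then an $\ell_s$-sum of lattices which are $p$-convex ($q$-concave) with constant $C$ has the same property. A Banach lattice which is $2$-convex and $q$-concave with constants $1$, for some $2\leq q<\infty$, is uniformly convex and uniformly smooth. We will also use Khintchine's inequality in the form
\begin{equation}\label{eq:khintchine}
\Big(\sum_i t_i^2\Big)^{1/2}\leq\sqrt2\;\mathbb E\Big|\sum_i\varepsilon_it_i\Big|\qquad(t_i\in\mathbb R),
\end{equation}
where $\mathbb E$ denotes the average over all choices of signs $\varepsilon_i=\pm1$.

\subsection{Free Banach lattices and free products}
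Given a Banach space $E$, the free Banach lattice $\FBL[E]$ of \cite{ART} is generated by the range of a linear isometry $\delta_E:E\to\FBL[E]$. Each operator $T$ from $E$ to a Banach lattice is of the form $\widehat T\delta_E$ for a unique lattice homomorphism $\widehat T$, and $\|\widehat T\|=\|T\|$. Hence an operator $T:E\to F$ induces a lattice homomorphism $\overline T:\FBL[E]\to\FBL[F]$, and isomorphic spaces have lattice isomorphic free Banach lattices. If $X$ is a Banach lattice, we write $\beta_X:\FBL[X]\to X$ for the lattice homomorphism extending $\id_X$. Since $\beta_X\delta_X=\id_X$, the lattice $X$ is isomorphic to a complemented subspace of $\FBL[X]$.

The \emph{free product} of a family of Banach lattices is its coproduct with respect to contractive lattice homomorphisms, and the members of the family are called its \emph{free factors}. We write $X\ast Y$ for the free product of two lattices. We need the following results of Mart\'inez-Fern\'andez and Tradacete \cite{MFT}.
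\begin{enumerate}
\item[(F1)] Free products of arbitrary families exist and are generated by lattice isometric copies of their factors. Each of these copies is the range of a contractive lattice projection \cite[Section~3]{MFT}.
\item[(F2)] $\FBL[E]\ast\FBL[F]$ is lattice isometric to $\FBL[E\oplus_1F]$ \cite[Proposition~5.5]{MFT}.
\item[(F3)] If $E$ is isomorphic to $\ell_1(E)$, then $\FBL[E]$ is linearly isomorphic to $\ell_1(\FBL[E])$ \cite[Proposition~9.1]{MFT}.
\end{enumerate}

\subsection{Notation}
All spaces are real, and operators are bounded and linear. We write $\dens(Z)$ for the density character of $Z$, $\cont$ for the cardinality of the continuum, and $\simeq$ for linear isomorphism. We say that $E$ \emph{embeds complementably} in $Z$ if there are operators $J:E\to Z$ and $Q:Z\to E$ with $QJ=\id_E$. This is the same as being isomorphic to a complemented subspace of $Z$. A functional $\tau$ on the space $\mathcal L(E)$ of operators on $E$ is called \emph{nuclear} if there are $x_k\in E$ and $x_k^*\in E^*$ such that
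\[
\sum_{k=1}^\infty\|x_k\|\|x_k^*\|<\infty\qquad\text{and}\qquad\tau(T)=\sum_{k=1}^\infty\langle Tx_k,x_k^*\rangle\quad(T\in\mathcal L(E)).
\]

\section{Construction of the Lattices}\label{sec:construction}

In this section and the next one, $2\leq r<\infty$ is fixed. Let $\Omega=\mathbb F_2^{\mathbb N}$, where $\mathbb F_2$ is the field with two elements, let $\mu$ be the uniform product measure on $\Omega$, and write $L_r=L_r(\mu)$. We denote by $\mathcal D_n$ the partition of $\Omega$ into the $2^n$ sets determined by the first $n$ coordinates, and by $\varphi_n:\Omega\to\Omega$ the map that changes the $n$th coordinate. Set
\[
k_n=\lfloor\sqrt n\rfloor,\qquad M_n=2^{k_n},\qquad \delta_n=\frac{3\log_2n}{k_n},\qquad \gamma_n=\frac1{\sqrt n},
\]
so that $M_n^{\delta_n}=n^3$ and $(2^n)^{\gamma_n}=2^{\sqrt n}$. Since $\delta_n$ and $\gamma_n$ tend to $0$, we can fix $n_0\geq100$ such that $\delta_n,\gamma_n\leq1/(2r)$ for all $n\geq n_0$.

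We begin with a variant of the combinatorial lemma behind \cite{Sz}. The point of this version is that the $n$th partition ignores the first $n/2$ coordinates.

\begin{lemma}\label{lem:partitions}
For $n\geq n_0$ there are partitions $\mathcal P_n$ of $\Omega$ into $M_n$ sets of measure $1/M_n$ with the following properties.
\begin{enumerate}
\item Each $A\in\mathcal P_n$ depends only on the coordinates $j$ with $n/2<j\leq n$.
\item For all $n,m\geq n_0$, $A\in\mathcal P_n$ and $B\in\mathcal P_m$,
\[
\mu(\varphi_n(A)\cap B)\leq\frac{4}{M_nM_m}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_n$ be the $\mathbb F_2$-vector space spanned by the coordinate functions $\omega\mapsto\omega_j$ with $n/2<j<n$. It has dimension at least $n/2-1$. We claim that there are subspaces $V_n^0,V_n^1\subseteq H_n$ of dimension $k_n$, for $n\geq n_0$, such that $V_n^i\cap V_m^j=\{0\}$ whenever $(n,i)\neq(m,j)$.

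We choose them one at a time, in increasing order of $n$. When $V_n^i$ is to be chosen, let $\mathcal V$ consist of $\{0\}$ and the previously chosen subspaces. This family has at most $2n$ members, each of dimension at most $k_n$. Pick $v_1,\ldots,v_{k_n}\in H_n$ successively so that
\[
v_l\notin\operatorname{span}\{v_1,\ldots,v_{l-1}\}+V\qquad(V\in\mathcal V).
\]
This is possible because at most $2n\,2^{2k_n}$ vectors are excluded at each step, and $2n\,2^{2\sqrt n}<2^{n/2-1}$ for $n\geq100$. The span of the $v_l$ has dimension $k_n$ and meets each member of $\mathcal V$ trivially, which proves the claim.

A basis of $V_n^i$ gives a linear map $L_n^i:\Omega\to\mathbb F_2^{k_n}$ which is uniformly distributed and does not depend on $\omega_n$. By the claim, any two of these maps with different indices are stochastically independent. Let $\mathcal P_n$ consist of the sets
\[
A_{n,u}=\{\omega\in\Omega:\ L_n^{\omega_n}(\omega)=u\},\qquad u\in\mathbb F_2^{k_n}.
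\]
They have measure $1/M_n$ and satisfy (1). Moreover,
\[
\varphi_n(A_{n,u})=\{\omega\in\Omega:\ L_n^{1-\omega_n}(\omega)=u\}.
\]
If $m\neq n$, then $\varphi_n(A_{n,u})\cap A_{m,v}$ is covered by the four sets $\{L_n^i=u,\ L_m^j=v\}$. If $m=n$, it is covered by the two sets $\{L_n^{1-i}=u,\ L_n^i=v\}$. Each of these has measure $1/(M_nM_m)$, and (2) follows.
\end{proof}

Our norms will be assembled from the following pieces. Given a partition $\mathcal P$ of $\Omega$ into $N$ sets of measure $1/N$ and a number $0\leq\delta\leq1/(2r)$, define $s\in[r,2r]$ by $1/s=1/r-\delta$, and put
\[
\nu_{\mathcal P,\delta}(f)=N^\delta\Big(\sum_{B\in\mathcal P}\|f\one_B\|_r^s\Big)^{1/s},\qquad f\in L_r.
\]
This is a lattice norm on $L_r$. As a multiple of an $\ell_s$-sum of $L_r$-norms, it is $r$-convex and $s$-concave with constants $1$.

\begin{lemma}\label{lem:mixed}
The norm $\nu=\nu_{\mathcal P,\delta}$ has the following properties.
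\begin{enumerate}
\item $\|f\|_r\leq\nu(f)\leq\min\{N^\delta\|f\|_r,\ \|f\|_s\}$ for every $f\in L_r$.
\item $\int_B|f|\,d\mu\leq N^{-1/r'-\delta}\,\nu(f)$ for every $f\in L_r$ and $B\in\mathcal P$.
\item If $\mu(A\cap B)\leq t/N$ for every $B\in\mathcal P$, then $\nu(\one_A)\leq t^{1/r}$.
\item If $f_1,\ldots,f_l\in L_r$ and $g=(\sum_i|f_i|^r)^{1/r}$, then
\[
\Big(\sum_{i=1}^l\nu(f_i)^r\Big)^{1/r}\leq\min\{l,N\}^\delta\,\nu(g).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\mathbb R^N$ we have $\|x\|_{\ell_s}\leq\|x\|_{\ell_r}\leq N^\delta\|x\|_{\ell_s}$. This gives $\|f\|_r\leq\nu(f)\leq N^\delta\|f\|_r$. H\"older's inequality gives $\|f\one_B\|_r\leq N^{-\delta}\|f\one_B\|_s$, and so $\nu(f)\leq\|f\|_s$. This proves (1). For (2), note that
\[
\int_B|f|\,d\mu\leq N^{-1/r'}\|f\one_B\|_r\leq N^{-1/r'}N^{-\delta}\nu(f).
\]
Under the hypothesis of (3) we have $\nu(\one_A)\leq N^\delta N^{1/s}(t/N)^{1/r}=t^{1/r}$.

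It remains to prove (4). By (1),
\[
\Big(\sum_i\nu(f_i)^r\Big)^{1/r}\leq N^\delta\Big(\sum_i\|f_i\|_r^r\Big)^{1/r}=N^\delta\|g\|_r\leq N^\delta\nu(g).
\]
On the other hand, by H\"older's inequality and $s$-concavity,
\[
\Big(\sum_i\nu(f_i)^r\Big)^{1/r}\leq l^\delta\Big(\sum_i\nu(f_i)^s\Big)^{1/s}\leq l^\delta\,\nu\Big(\Big(\sum_i|f_i|^s\Big)^{1/s}\Big)\leq l^\delta\nu(g).\qedhere
\]
\end{proof}

For $n\geq n_0$ we write
\[
\nu_n=\nu_{\mathcal P_n,\delta_n},\qquad\rho_n=\nu_{\mathcal D_n,\gamma_n}.
\]
The norms $\nu_n$ will be present in all of our lattices. The norms $\rho_n$ will be used only at levels taken from the set
\[
\Theta=\{2^{2^j}:\ j\in\mathbb N\}\cap[n_0,\infty).
\]
Note that $m^2\leq n$ whenever $m<n$ both belong to $\Theta$.

\begin{definition}\label{def:lattices}
For $\Gamma\subseteq\Theta$, let $X_\Gamma$ be the space of all $f\in L_r$ such that
\[
\|f\|_\Gamma=\Big(\sum_{n\geq n_0}n^{-r}\nu_n(f)^r+\sum_{n\in\Gamma}n^{-r}\rho_n(f)^r\Big)^{1/r}<\infty,
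\]
with the almost everywhere order.
\end{definition}

The weights in this definition satisfy
\begin{equation}\label{eq:weights}
\sum_{n\geq n_0}n^{-r}+\sum_{n\in\Gamma}n^{-r}\leq\frac{2}{n_0-1}\leq1.
\end{equation}

\begin{proposition}\label{prop:basic}
The space $X_\Gamma$ is a separable, uniformly convex and uniformly smooth Banach lattice. It is $r$-convex, and it is $q$-concave for every $q>r$. Moreover, $\|\one\|_\Gamma\leq1$ and $L_q\subseteq X_\Gamma\subseteq L_r$, with continuous inclusions, for every $q>r$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mixed}(1), each of the norms $\nu_n$ and $\rho_n$ is equivalent to the norm of $L_r$. Hence $X_\Gamma$ embeds continuously in $L_r$, and it is lattice isometric to the diagonal of a countable $\ell_r$-sum of renormings of $L_r$. This diagonal is a closed sublattice, so $X_\Gamma$ is a separable Banach lattice. All the summands are $r$-convex and $2r$-concave with constants $1$. The same is then true of $X_\Gamma$, which is therefore uniformly convex and uniformly smooth.

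Let $q>r$. Since $\delta_n$ and $\gamma_n$ tend to $0$, all but finitely many of the norms $\nu_n$, $\rho_n$ have exponent $s\leq q$. Those are $q$-concave with constant $1$ and are dominated by $\|\cdot\|_q$. The remaining finitely many are equivalent to $\|\cdot\|_r$. Thus the summands are uniformly $q$-concave and uniformly dominated by a multiple of $\|\cdot\|_q$. Consequently $X_\Gamma$ is $q$-concave and, by \eqref{eq:weights}, contains $L_q$. Finally, $\nu_n(\one)=\rho_n(\one)=1$, so \eqref{eq:weights} also gives $\|\one\|_\Gamma\leq1$.
\end{proof}

In particular, $X_\Gamma$ is reflexive, and every $g\in L_\infty(\mu)$ defines an element of $X_\Gamma^*$ by $\langle f,g\rangle=\int fg\,d\mu$. We denote its norm by $\|g\|_\Gamma^*$.

The next estimates express that a set $A\in\mathcal P_n$ is concentrated from the point of view of $\nu_n$, while its image $\varphi_n(A)$ is spread out from the point of view of all the norms involved.

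\begin{lemma}\label{lem:sets}
Let $\Gamma\subseteq\Theta$, $n\geq n_0$ and $A\in\mathcal P_n$.
\begin{enumerate}
\item If $|f|\leq\one_{\varphi_n(A)}$, then $\|f\|_\Gamma\leq3M_n^{-1/r}$.
\item If $|g|\leq\one_A$, then $\|g\|^*_\Gamma\leq n^{-2}M_n^{-1/r'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A'=\varphi_n(A)$ and let $m\geq n_0$. By Lemma~\ref{lem:partitions}(2) and Lemma~\ref{lem:mixed}(3),
\[
\nu_m(\one_{A'})\leq(4/M_n)^{1/r}\leq2M_n^{-1/r}.
\]
To estimate $\rho_m(\one_{A'})$ we distinguish two cases. If $n\geq2m$, then $A'$ is independent of the first $m$ coordinates, by Lemma~\ref{lem:partitions}(1). Thus $\mu(A'\cap a)=2^{-m}/M_n$ for every $a\in\mathcal D_m$, and Lemma~\ref{lem:mixed}(3) gives $\rho_m(\one_{A'})\leq M_n^{-1/r}$. If $n<2m$, then Lemma~\ref{lem:mixed}(1) gives
\[
\rho_m(\one_{A'})\leq\mu(A')^{1/r-\gamma_m}=M_n^{-1/r}M_n^{\gamma_m}\leq2^{\sqrt2}M_n^{-1/r}\leq3M_n^{-1/r}.
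\]
Now (1) follows from \eqref{eq:weights}.

For (2), let $h\in X_\Gamma$. Since $\nu_n(h)\leq n\|h\|_\Gamma$ and $M_n^{\delta_n}=n^3$, Lemma~\ref{lem:mixed}(2) yields
\[
|\langle h,g\rangle|\leq M_n^{-1/r'}n^{-3}\nu_n(h)\leq n^{-2}M_n^{-1/r'}\|h\|_\Gamma.\qedhere
\]
\end{proof}

We finish the section by showing that, at a level $n\in\Theta$ which has not been selected, the lattice almost has cotype $r$ on families of $2^n$ vectors.

\begin{lemma}\label{lem:cotype}
There is a constant $C$, depending only on $r$ and $n_0$, with the following property. If $\Lambda\subseteq\Theta$, $n\in\Theta\setminus\Lambda$ and $f_1,\ldots,f_{2^n}\in X_\Lambda$, then
\[
\Big(\sum_{i}\|f_i\|_\Lambda^r\Big)^{1/r}\leq Cn^9\,2^{n^{1/4}}\max_{\varepsilon_i=\pm1}\Big\|\sum_i\varepsilon_if_i\Big\|_\Lambda.
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:mixed}(4), with $l=2^n$, to each of the norms that appear in $\|\cdot\|_\Lambda$. Let $c=\sup_{m\geq n_0}m^{1/3}\delta_m$, which is finite. The factor $\min\{2^n,N\}^\delta$ can be bounded as follows.
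\begin{itemize}
\item For $\nu_m$ with $m\leq n^3$, it is at most $M_m^{\delta_m}=m^3\leq n^9$.
\item For $\nu_m$ with $m>n^3$, it is at most $2^{n\delta_m}\leq2^c$.
\item For $\rho_m$ with $m\in\Lambda$ and $m<n$, we have $m^2\leq n$, so it is at most $2^{\sqrt m}\leq2^{n^{1/4}}$.
\item For $\rho_m$ with $m\in\Lambda$ and $m>n$, we have $m\geq n^2$, so it is at most $2^{n\gamma_m}\leq2$.
\end{itemize}
Since $n\notin\Lambda$, these are all the cases. Put $g=(\sum_i|f_i|^r)^{1/r}$. Raising the resulting inequalities to the power $r$ and adding them with the weights of Definition~\ref{def:lattices}, we obtain
\[
\Big(\sum_i\|f_i\|_\Lambda^r\Big)^{1/r}\leq2^cn^9\,2^{n^{1/4}}\|g\|_\Lambda.
\]
As $r\geq2$, inequality \eqref{eq:khintchine} gives $g\leq\sqrt2\;\mathbb E|\sum_i\varepsilon_if_i|$ pointwise. Hence the statement holds with $C=2^c\sqrt2$.
\end{proof}

\section{Traces}\label{sec:traces}

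For $T\in\mathcal L(X_\Gamma)$ and $n\in\mathbb N$, let
\[
\tau_n(T)=\sum_{a\in\mathcal D_n}\langle T\one_a,\one_a\rangle.
\]
This is the normalized trace of the compression of $T$ to the span of $\{\one_a:a\in\mathcal D_n\}$. In particular, $\tau_n(\id)=1$. The first proposition follows the argument of \cite{Sz}.

\begin{proposition}\label{prop:nuclear}
For every $\Gamma\subseteq\Theta$ and $T\in\mathcal L(X_\Gamma)$, the limit
\[
\tau_\Gamma(T)=\lim_{n\to\infty}\tau_n(T)
\]
exists. The functional $\tau_\Gamma$ is nuclear and $\tau_\Gamma(\id)=1$.
\end{proposition}

\begin{proof}
Let $n\geq n_0$. Each member of $\mathcal D_{n-1}$ is the disjoint union of two members $a$ and $\varphi_n(a)$ of $\mathcal D_n$. Expanding, we get
\[
\tau_{n-1}(T)-\tau_n(T)=\sum_{a\in\mathcal D_n}\langle T\one_{\varphi_n(a)},\one_a\rangle.
\]
Every $A\in\mathcal P_n$ is a union of members of $\mathcal D_n$. Given signs $\varepsilon=(\varepsilon_a)_{a\in\mathcal D_n}$, put
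\[
f_{A,\varepsilon}=\sum_{a\subseteq A}\varepsilon_a\one_{\varphi_n(a)},\qquad g_{A,\varepsilon}=\sum_{a\subseteq A}\varepsilon_a\one_a.
\]
Averaging over the signs removes the mixed terms, so that
\begin{equation}\label{eq:difference}
\tau_{n-1}(T)-\tau_n(T)=\sum_{A\in\mathcal P_n}\mathbb E\,\langle Tf_{A,\varepsilon},g_{A,\varepsilon}\rangle.
\end{equation}
Since $|f_{A,\varepsilon}|=\one_{\varphi_n(A)}$ and $|g_{A,\varepsilon}|=\one_A$, Lemma~\ref{lem:sets} gives
\[
\sum_{A\in\mathcal P_n}\mathbb E\,\|f_{A,\varepsilon}\|_\Gamma\|g_{A,\varepsilon}\|_\Gamma^*\leq M_n\cdot3M_n^{-1/r}\cdot n^{-2}M_n^{-1/r'}=\frac3{n^2}.
\]
These bounds are summable in $n$, and the right hand side of \eqref{eq:difference} is a finite sum. Therefore the limit exists, and
\[
\tau_\Gamma=\tau_{n_0-1}-\sum_{n\geq n_0}(\tau_{n-1}-\tau_n)
\]
is nuclear.
\end{proof}

So far the norms $\rho_n$ have played no active role. Their purpose is to make the traces tell the lattices apart.

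\begin{proposition}\label{prop:vanishing}
Let $\Gamma,\Lambda\subseteq\Theta$ be such that $\Gamma\setminus\Lambda$ is infinite. Then $\tau_\Gamma(SR)=0$ for all operators $R:X_\Gamma\to X_\Lambda$ and $S:X_\Lambda\to X_\Gamma$.
\end{proposition}

\begin{proof}
Let $n\in\Gamma\setminus\Lambda$ and $N=2^n$. Since $n\in\Gamma$, we have $\rho_n(h)\leq n\|h\|_\Gamma$ for $h\in X_\Gamma$. Hence, by Lemma~\ref{lem:mixed}(2),
\[
\|\one_a\|_\Gamma^*\leq n\,2^{-\sqrt n}N^{-1/r'}\qquad(a\in\mathcal D_n).
\]
Together with H\"older's inequality, this gives
\[
|\tau_n(SR)|\leq n\,2^{-\sqrt n}N^{-1/r'}\|S\|\sum_{a\in\mathcal D_n}\|R\one_a\|_\Lambda
\leq n\,2^{-\sqrt n}\|S\|\Big(\sum_{a\in\mathcal D_n}\|R\one_a\|_\Lambda^r\Big)^{1/r}.
\]
For any choice of signs, the function $\sum_a\varepsilon_a\one_a$ has modulus $\one$. Therefore
\[
\Big\|\sum_{a\in\mathcal D_n}\varepsilon_aR\one_a\Big\|_\Lambda\leq\|R\|\,\|\one\|_\Gamma\leq\|R\|.
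\]
Since $n\notin\Lambda$, Lemma~\ref{lem:cotype} applies to the vectors $R\one_a$ and yields
\[
|\tau_n(SR)|\leq Cn^{10}\,2^{\,n^{1/4}-n^{1/2}}\|S\|\|R\|.
\]
Letting $n\to\infty$ along $\Gamma\setminus\Lambda$, we conclude that $\tau_\Gamma(SR)=0$.
\end{proof}

\begin{remark}\label{rem:ap}
Every finite rank operator on $X_\Gamma$ factors through $X_\emptyset$. So, if $\Gamma$ is infinite, $\tau_\Gamma$ is a nuclear functional which vanishes on the finite rank operators but not on the identity, and $X_\Gamma$ fails the approximation property. For reflexive lattices this is unavoidable in any family with the properties of Theorem~\ref{thm:main}, up to countably many exceptions. Indeed, a reflexive space with the approximation property has the bounded approximation property, and so Proposition~\ref{prop:bap} applies to it.
\end{remark}

\section{Non-existence of Universal Spaces}\label{sec:main}

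The following lemma is an abstract form of the counting argument of Johnson and Szankowski \cite{JS1}. We give the short proof.

\begin{lemma}\label{lem:counting}
Let $(E_i)_{i\in I}$ be a family of Banach spaces. Suppose that for each $i\in I$ there is a nuclear functional $\tau_i$ on $\mathcal L(E_i)$ such that $\tau_i(\id)=1$ and $\tau_i(T)=0$ whenever $T$ factors through some $E_j$ with $j\neq i$. If $Z$ is an infinite dimensional Banach space, then $E_i$ embeds complementably in $Z$ for at most $\dens(Z)$ indices $i$.
\end{lemma}

\begin{proof}
Let $\kappa=\dens(Z)$. Suppose that for more than $\kappa$ indices $i$ there are operators $J_i:E_i\to Z$ and $Q_i:Z\to E_i$ with $Q_iJ_i=\id$, and put $P_i=J_iQ_i$. Write
\[
\tau_i(T)=\sum_{k=1}^\infty\langle Tx_{i,k},x_{i,k}^*\rangle,\qquad z_{i,k}=J_ix_{i,k},\qquad z^*_{i,k}=Q_i^*x^*_{i,k}.
\]
After rescaling each pair $(x_{i,k},x^*_{i,k})$, we may assume that $\|z_{i,k}\|\leq1$ and $\sum_k\|z^*_{i,k}\|<\infty$. For each of these indices choose $\lambda,m\in\mathbb N$ such that
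\[
\|P_i\|\leq\lambda,\qquad\sum_{k=1}^\infty\|z^*_{i,k}\|\leq\lambda,\qquad\sum_{k>m}\|z^*_{i,k}\|\leq\frac1{4(1+\lambda)}.
\]
There are only countably many pairs $(\lambda,m)$, so one of them works for more than $\kappa$ indices. Since $Z^m$ has density $\kappa$, among these indices there are $i\neq j$ with
\[
\|z_{i,k}-z_{j,k}\|\leq\frac1{4\lambda(1+\lambda)}\qquad(1\leq k\leq m).
\]

The operator $Q_iP_jJ_i$ factors through $E_j$. Hence
\[
1=\tau_i(\id-Q_iP_jJ_i)=\sum_{k=1}^\infty\langle(\id-P_j)z_{i,k},z^*_{i,k}\rangle.
\]
Since $P_jz_{j,k}=z_{j,k}$, we have $(\id-P_j)z_{i,k}=(\id-P_j)(z_{i,k}-z_{j,k})$. Thus the terms with $k\leq m$ add up to at most $1/4$ in absolute value. The same bound holds for the terms with $k>m$, by the choice of $m$. This gives $1\leq1/2$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $2\leq r<\infty$. There is a family $(X_i)_{i\in I}$, with $|I|=\cont$, of separable, uniformly convex and uniformly smooth Banach lattices such that the following hold.
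\begin{enumerate}
\item Each $X_i$ is $r$-convex, and $q$-concave for every $q>r$.
\item If $Z$ is an infinite dimensional Banach space, then $X_i$ embeds complementably in $Z$ for at most $\dens(Z)$ indices $i$. The same is true of the duals $X_i^*$.
\end{enumerate}
In particular, no Banach space of density less than $\cont$ is complementably universal for the separable Banach lattices.
\end{theorem}

\begin{proof}
Let $(\Gamma_i)_{i\in I}$ be a family of $\cont$ infinite subsets of $\Theta$ with pairwise finite intersections, and put $X_i=X_{\Gamma_i}$. Proposition~\ref{prop:basic} gives (1) and the remaining geometric properties. If $i\neq j$, then $\Gamma_i\setminus\Gamma_j$ is infinite. By Propositions~\ref{prop:nuclear} and~\ref{prop:vanishing}, the functionals $\tau_{\Gamma_i}$ satisfy the hypotheses of Lemma~\ref{lem:counting}. This proves (2) for the lattices $X_i$.

Since $X_i$ is reflexive, $T\mapsto\tau_{\Gamma_i}(T^*)$ is a nuclear functional on $\mathcal L(X_i^*)$ which takes the value $1$ at the identity. If $T$ factors through $X_j^*$, then $T^*$ factors through $X_j$. So Lemma~\ref{lem:counting} applies to the duals as well.
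\end{proof}

We can now determine which conditions of convexity and concavity allow for a separable complementably universal space.

\begin{corollary}\label{cor:pq}
Let $1\leq p\leq q\leq\infty$. There is a separable Banach space which is complementably universal for the separable $p$-convex and $q$-concave Banach lattices if and only if $p=q$. If $p<q$, then the least density of a complementably universal space for this class is $\cont$.
\end{corollary}

\begin{proof}
Suppose that $p<q$, and choose $p<t<q$. If $t\geq2$, the lattices of Theorem~\ref{thm:main} with $r=t$ are $p$-convex and $q$-concave. If $t<2$, we take $r=t'$ instead. The duals are then separable, $t$-concave, and $u$-convex for every $1\leq u<t$, so they are $p$-convex and $q$-concave. In both cases, a complementably universal space has density at least $\cont$. Conversely, every separable Banach lattice is lattice isometric to a closed sublattice of a fixed separable one \cite{LLOT}, so there are at most $\cont$ of them up to lattice isometry. By (F1), the free product of a set of representatives has density at most $\cont$ and is complementably universal.

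If $p=q<\infty$, every lattice in the class is isomorphic to a separable $L_p(\mu)$ \cite[Theorem~1.b.2 and Proposition~1.d.8]{LT2}, and hence embeds complementably in $L_p[0,1]$. If $p=q=\infty$, every lattice in the class is isomorphic to a separable $AM$-space. By Benyamini's theorem \cite{Ben}, such a space is isomorphic to $C(K)$ for some compact metric space $K$, and so it embeds complementably in $C[0,1]$ by Milutin's theorem \cite[Section~4.4]{AK}.
\end{proof}

Since a Banach lattice $X$ embeds complementably in $\FBL[X]$, Theorem~\ref{thm:main} also shows that no separable space is complementably universal for the separable free Banach lattices. For the rest of this section we consider two situations in which a complemented embedding can be extracted from a different kind of embedding.

\begin{corollary}\label{cor:lipschitz}
Let $M$ be a separable metric space. Then there is a separable uniformly convex Banach lattice which is not bi-Lipschitz equivalent to any Lipschitz retract of $M$.
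\end{corollary}

\begin{proof}
Suppose that $X$ is a separable Banach space and that $j:X\to M$ and $\pi:M\to X$ are Lipschitz maps with $\pi j=\id_X$. Passing to Lipschitz-free spaces, we see that $\mathcal F(X)$ embeds complementably in $\mathcal F(M)$. By the Godefroy--Kalton theorem \cite[Theorem~3.1]{GK}, every separable Banach space $X$ embeds complementably in $\mathcal F(X)$. Since $\mathcal F(M)$ is separable, only countably many of the lattices of Theorem~\ref{thm:main} admit such maps $j$ and $\pi$.
\end{proof}

Recall that a \emph{Banach lattice algebra} is a Banach lattice which is also a Banach algebra in which products of positive elements are positive. Kania \cite{Kania} used the results of Johnson and Szankowski to show that there is no universal separable Banach algebra. His device of encoding a duality in a product works for lattices once Theorem~\ref{thm:main} is available.

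\begin{corollary}\label{cor:algebras}
For every separable Banach algebra $B$ there is a separable commutative Banach lattice algebra which admits no continuous injective algebra homomorphism into $B$. In particular, there is no universal separable Banach lattice algebra.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, there is a separable reflexive Banach lattice $X$ which does not embed complementably in $B$. Let $A=X\oplus_1X^*\oplus_1\mathbb R$, with the coordinatewise order and the product
\[
(x,x^*,s)\,(y,y^*,t)=\big(0,0,x^*(y)+y^*(x)\big).
\]
This product is commutative, submultiplicative and positive. It is associative because all triple products vanish. So $A$ is a separable commutative Banach lattice algebra.

Suppose that $\Phi:A\to B$ is a continuous injective algebra homomorphism, and choose $\psi\in B^*$ with $\psi(\Phi(0,0,1))=1$. Define $J:X\to B$ and $Q:B\to X^{**}=X$ by
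\[
Jx=\Phi(x,0,0),\qquad(Qb)(x^*)=\psi\big(\Phi(0,x^*,0)\,b\big).
\]
Then $(QJx)(x^*)=\psi(\Phi(0,0,x^*(x)))=x^*(x)$. Thus $QJ=\id_X$, contrary to the choice of $X$.
\end{proof}

\section{The Bounded Approximation Property}\label{sec:bap}

Let $U$ be Pe\l czy\'nski's universal space with a basis. Every separable Banach space with the bounded approximation property (BAP) embeds complementably in $U$ \cite{Pel69,JRZ,Pel71}. The space $U$ is not isomorphic to a Banach lattice, since it contains a complemented copy of the James space (see \cite[Section~1.c]{LT2}). Nevertheless, it is easy to produce from $U$ a universal object which is a lattice. We set
\[
W=\FBL[U].
\]
Besides (F1)--(F3), we use Oikhberg's theorem \cite{Oik} that $\FBL[E]$ has the BAP whenever $E$ does.

\begin{proposition}\label{prop:bap}
The separable Banach lattice $W$ has the following properties.
\begin{enumerate}
\item If $E$ is a separable Banach space with the BAP, then $\FBL[E]\ast W$ is lattice isomorphic to $W$.
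\item A separable Banach lattice has the BAP if and only if it embeds complementably in $W$.
\item If a separable Banach lattice has the BAP and is complementably universal for the separable Banach lattices with the BAP, then it is linearly isomorphic to $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $\ell_1(U)$ is separable and has the BAP, so it embeds complementably in $U$. Pe\l czy\'nski's decomposition method \cite[Theorem~2.2.3]{AK} then gives $U\simeq\ell_1(U)$. For $E$ as in (1), the space $E\oplus_1U$ embeds complementably in $U$, and the same method gives $E\oplus_1U\simeq U$. Now (1) follows from (F2).

If $X$ is a separable Banach lattice with the BAP, then $X$ embeds complementably in $\FBL[X]$, which in turn embeds complementably in $W$ by (1) and (F1). Conversely, $W$ has the BAP, and this property passes to complemented subspaces. This proves (2).

A lattice as in (3) embeds complementably in $W$ by (2), and $W$ embeds complementably in it by hypothesis. Since $W\simeq\ell_1(W)$ by (F3), the decomposition method applies once more.
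\end{proof}

\section{Lattice Projections and Free Factors}\label{sec:projections}

Let us call a Banach lattice $X$ a \emph{lattice retract} of a Banach lattice $Z$ if there are lattice homomorphisms $J:X\to Z$ and $Q:Z\to X$ with $QJ=\id_X$. By (F1), free factors are lattice retracts. By Proposition~\ref{prop:bap}(1), every free Banach lattice over a separable space with the BAP is a lattice retract of $W$. One may ask whether some separable Banach lattice does the same for all separable Banach lattices with the BAP. We show that it does not, even though all the separable $C(K)$-spaces have the BAP and embed complementably in $C[0,1]$.

We need Cook's continuum \cite{Cook}. This is a non-degenerate indecomposable metric continuum $\mathbf C$ such that every continuous map from a subcontinuum of $\mathbf C$ into $\mathbf C$ is either constant or the inclusion.

\begin{theorem}\label{thm:retracts}
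For every separable Banach lattice $Z$ there is a metric continuum $K$ such that $C(K)$ is not a lattice retract of $Z$. In particular, $C(K)$ is not lattice isomorphic to a free factor of $Z$.
\end{theorem}

\begin{proof}
A non-degenerate indecomposable metric continuum has uncountably many composants, and they are pairwise disjoint \cite[Chapter~XI]{Nadler}. Each of them contains a non-degenerate subcontinuum. So there is an uncountable family $(K_i)_{i\in I}$ of pairwise disjoint non-degenerate subcontinua of $\mathbf C$. If $i\neq j$, then every continuous map $K_i\to K_j$ is constant. For each $i$, fix a continuous surjection $f_i:K_i\to[0,1]$.

Suppose that for every $i\in I$ there are lattice homomorphisms $J_i:C(K_i)\to Z$ and $Q_i:Z\to C(K_i)$ with $Q_iJ_i=\id$. There is $\lambda>0$ such that $\|Q_i\|\leq\lambda$ for uncountably many $i$. Since $Z$ is separable, two of these indices $i\neq j$ satisfy
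\[
\|J_i\one-J_j\one\|\leq\frac1{10\lambda},\qquad\|J_if_i-J_jf_j\|\leq\frac1{10\lambda}.
\]
Consider the lattice homomorphism $R=Q_iJ_j:C(K_j)\to C(K_i)$, and let $w=R\one$. Then
\[
\|w-\one\|_\infty\leq\frac1{10},\qquad\|Rf_j-f_i\|_\infty\leq\frac1{10}.
\]
For each $x\in K_i$, the functional $g\mapsto Rg(x)$ is a non-zero lattice homomorphism, hence a positive multiple of the evaluation at some point $\sigma(x)\in K_j$. Thus $Rg=w\cdot(g\circ\sigma)$. The map $\sigma$ is continuous, because $g\circ\sigma=Rg/w$ is continuous for every $g\in C(K_j)$. It is therefore constant, and $Rf_j=cw$ for some $c\in[0,1]$. It follows that the oscillation of $Rf_j$ is at most $1/5$. But $f_i$ has oscillation $1$, so the oscillation of $Rf_j$ is at least $4/5$. This contradiction finishes the proof.
\end{proof}

\begin{remark}
The lattice retracts of $W$ can be described in terms of the \emph{lattice-lifting property} of \cite{AMRT}, that is, the existence of a lattice homomorphism which is a right inverse of $\beta_X$. They are exactly the separable Banach lattices having both this property and the BAP. Indeed, such a lattice $X$ is a lattice retract of $\FBL[X]$, and hence of $W$. Conversely, let $J:X\to W$ and $Q:W\to X$ be lattice homomorphisms with $QJ=\id_X$. Then $X$ is separable and has the BAP. If $T=Q\delta_U$, the lattice homomorphisms $\beta_X\overline T$ and $Q$ agree on $\delta_U(U)$, and so they coincide. Thus $\overline TJ$ is a right inverse of $\beta_X$.
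\end{remark}

\begin{thebibliography}{99}

\bibitem{AK}
F.~Albiac and N.~J. Kalton, \emph{Topics in Banach space theory}, 2nd ed., Grad. Texts Math., vol.~233, Springer, Cham, 2016.

\bibitem{AMRT}
A.~Avil\'es, G.~Mart\'inez-Cervantes, J.~Rodr\'iguez, and P.~Tradacete, \emph{A Godefroy--Kalton principle for free Banach lattices}, Israel J. Math. \textbf{247} (2022), 433--458.

\bibitem{ART}
A.~Avil\'es, J.~Rodr\'iguez, and P.~Tradacete, \emph{The free Banach lattice generated by a Banach space}, J. Funct. Anal. \textbf{274} (2018), 2955--2977.

\bibitem{Ben}
Y.~Benyamini, \emph{Separable $G$ spaces are isomorphic to $C(K)$ spaces}, Israel J. Math. \textbf{14} (1973), 287--293.

\bibitem{Cook}
H.~Cook, \emph{Continua which admit only the identity mapping onto non-degenerate subcontinua}, Fund. Math. \textbf{60} (1967), 241--249.

\bibitem{dHT}
D.~de~Hevia and P.~Tradacete, \emph{Complemented subspaces of Banach lattices}, arXiv:2505.24084 (2025).

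\bibitem{Enflo}
P.~Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. \textbf{130} (1973), 309--317.

\bibitem{GK}
G.~Godefroy and N.~J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003), 121--141.

\bibitem{JRZ}
W.~B. Johnson, H.~P. Rosenthal, and M.~Zippin, \emph{On bases, finite dimensional decompositions and weaker structures in Banach spaces}, Israel J. Math. \textbf{9} (1971), 488--506.

\bibitem{JS1}
W.~B. Johnson and A.~Szankowski, \emph{Complementably universal Banach spaces}, Studia Math. \textbf{58} (1976), 91--97.

\bibitem{JS2}
W.~B. Johnson and A.~Szankowski, \emph{Complementably universal Banach spaces, II}, J. Funct. Anal. \textbf{257} (2009), 3395--3408.

\bibitem{Kadec}
M.~I. Kadec, \emph{On complementably universal Banach spaces}, Studia Math. \textbf{40} (1971), 85--89.

\bibitem{Kania}
T.~Kania, \emph{There is no universal separable Banach algebra}, arXiv:2511.04314 (2025).

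\bibitem{LLOT}
D.~H. Leung, L.~Li, T.~Oikhberg, and M.~A. Tursi, \emph{Separable universal Banach lattices}, Israel J. Math. \textbf{230} (2019), 141--152.

\bibitem{LT2}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II: Function spaces}, Ergeb. Math. Grenzgeb., vol.~97, Springer, Berlin, 1979.

\bibitem{MFT}
G.~Mart\'inez-Fern\'andez and P.~Tradacete, \emph{Free products of Banach lattices}, arXiv:2605.28988 (2026).

\bibitem{Nadler}
S.~B. Nadler, Jr., \emph{Continuum theory: An introduction}, Marcel Dekker, New York, 1992.

\bibitem{Oik}
T.~Oikhberg, \emph{Geometry of unit balls of free Banach lattices, and its applications}, J. Funct. Anal. \textbf{286} (2024), 110351.

\bibitem{Pel69}
A.~Pe\l czy\'nski, \emph{Universal bases}, Studia Math. \textbf{32} (1969), 247--268.

\bibitem{Pel71}
A.~Pe\l czy\'nski, \emph{Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis}, Studia Math. \textbf{40} (1971), 239--243.

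\bibitem{Sz}
A.~Szankowski, \emph{A Banach lattice without the approximation property}, Israel J. Math. \textbf{24} (1976), 329--337.

\bibitem{Tursi}
M.~A. Tursi, \emph{A separable universal homogeneous Banach lattice}, arXiv:2008.06658 (2020).

\end{thebibliography}

\end{document}
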